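\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Asymptotics for Push on the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be the number of rounds that the rumour spreading protocol \emph{push} needs to inform all nodes of the complete graph on $n$ nodes. Daknama, Panagiotou and Reisser approximated the distribution function of $X_n$ by that of a rounded Gumbel variable, with an additive error $o(1)$. We show that the error has order exactly $\ln n/n$, also in total variation, and we compute its leading term.

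We then determine $P[X_n=k]$ up to a factor $1+o(1)$, uniformly over the entire support of $X_n$. This includes the exponentially unlikely runs that finish in about $\log_2n$ rounds, and it shows where the Gumbel approximation breaks down in each tail. Finally, we prove that the periodic function in the centring of $X_n$ is analytic and not constant. The latter had been observed only numerically.
\end{abstract}

\section{Introduction}
The protocol \emph{push} is the simplest randomized method for broadcasting a message in a network. One node holds the message at time zero. In every round, each node that holds it sends it to a uniformly random neighbour, all choices being independent. The \emph{runtime} is the number of rounds after which no uninformed node is left. This paper is about the runtime $X_n$ on the complete graph $K_n$.

\paragraph{Related Work}
Frieze and Grimmett \cite{FG} found that $X_n/(\log_2n+\ln n)\to1$ in probability, and Pittel \cite{Pi} proved that $X_n-\log_2n-\ln n$ is tight. Doerr and K\"unnemann \cite{DK} compared $X_n$ with coupon collector times, which gives exponential tail bounds and locates $\E X_n$ within a constant. Doerr and Kostrygin \cite{DKo} obtained results of this precision for a wide class of protocols.

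The closest work, and to our knowledge the most precise so far, is by Daknama, Panagiotou and Reisser \cite{DPR}. Let $g(u)=ue^{u-1}$ and $f(x)=1-g(1-x)$, and write $g^{(j)}$ for the $j$th iterate of $g$. They introduced the continuous $1$-periodic function
\begin{equation}\label{eq:c}
c(\xi)=-\xi+\lim_{i\to\infty}\lim_{j\to\infty}\Big(j-i+\ln g^{(j)}(1-2^{-i-\xi})\Big),
\end{equation}
and their main result \cite[Lemma 1.1 of the arXiv version]{DPR} is equivalent to
\begin{equation}\label{eq:DPR}
\sup_k\big|P[X_n\le k]-e^{-\lambda_k}\big|=o(1),\qquad \lambda_k:=\exp\big(\log_2n+\ln n+c(\log_2n)-k\big).
\end{equation}
Limit laws with an additive error $o(1)$ were later proved for \emph{pull} \cite{PR} and for consensus protocols \cite{BP}. Statement \eqref{eq:DPR} has no rate, and it gives the order of $P[X_n=k]$ only when $k$ is within a constant of $\log_2n+\ln n$.

A single round of \emph{push} is an occupancy problem. For such problems, saddle point estimates go back to Good \cite{Go}, and large deviations are studied in \cite{DNW,AC}.

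\paragraph{Results}
We shall see that $\chi(\xi):=\xi+c(\xi)$ is analytic. Define the $1$-periodic functions
\[
a=\frac12+\frac{3(\chi')^2}{16\ln^32},\qquad b=1+\frac{9\chi'}{16\ln^22}-\frac{3\chi''}{16\ln^32}.
\]
If the tiny oscillation of $c$ is neglected, then $a\approx1.063$ and $b\approx2.171$. Our first result identifies the error in \eqref{eq:DPR}.

\begin{theorem}\label{thm:rate}
Uniformly in $k\in\mathbb N$, with $\lambda=\lambda_k$ and with $a,b$ evaluated at $\log_2n$,
\[
P[X_n\le k]=e^{-\lambda}\Big(1+\frac{\ln n}{n}\big(a(\lambda^2-\lambda)+b\lambda\big)\Big)+O\Big(\frac1n\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:rate}
Let $G_n$ be integer valued with $P[G_n\le k]=e^{-\lambda_k}$. The Kolmogorov and total variation distances between $X_n$ and $G_n$ are both $\Theta(\ln n/n)$, and $\E X_n=\E G_n+O(\ln n/n)$. The lower bound on the distances persists if $c(\log_2n)$ is replaced by any other real sequence.
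\end{corollary}

Our second result covers all values of $k$. Always $X_n\ge\log_2n$, and if $n=2^k$, then $P[X_n=k]=(n-1)!/(n-1)^{n-1}$. So let $k>\log_2n$. The lower tail is governed by the following recursion. Given $r_1>1$, put $x_0=1$ and, for $j\ge1$,
\begin{equation}\label{eq:rec}
w_j=f^{-1}(x_{j-1}/r_j),\qquad x_j=r_jw_j,\qquad r_{j+1}=x_j+r_j(r_j-x_j).
\end{equation}
For each $\tau>0$ there is exactly one $r_1$ such that $2^jx_j\to2^\tau$. With this choice set
\begin{equation}\label{eq:J}
J(\tau)=\ln(r_1-1)+\sum_{j\ge1}x_j-\lim_{j\to\infty}x_j\ln r_{j+1}.
\end{equation}
The same recursion determines a positive continuous function $A(\tau)$, defined in \eqref{eq:A}. Finally, let
\[
\Xi(\Delta)=\frac{\sqrt{2\pi\Delta}\,(\Delta/e)^\Delta}{\Delta!},\qquad \eta=e\Big(1-\frac1{n-1}\Big)^{n-1}=e^{-(1+o(1))/(2n)}.
\]

\begin{theorem}\label{thm:all}
Uniformly in all integers $k>\log_2n$, with $\tau=k-\log_2n$,
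\begin{align}
P[X_n\le k]&\sim\Xi(2^k-n)\,A(\tau)\,e^{-nJ(\tau)},\label{eq:low}\\
P[X_n>k]&\sim(1-e^{-\lambda_k})\,\eta^k,\label{eq:up}\\
P[X_n=k]&\sim\big(1-e^{-(e-1)\lambda_k}\big)\,\eta^k\,\Xi(2^k-n)\,A(\tau)\,e^{-nJ(\tau)}.\label{eq:loc}
\end{align}
Moreover, as $\tau\to\infty$, we have $A(\tau)\to1$ and
\begin{equation}\label{eq:Jexp}
J(\tau)=\ell-\big(a(-\tau)+o(1)\big)\tau\ell^2,\qquad\text{where }\ell=e^{\chi(-\tau)}.
\end{equation}
\end{theorem}
By periodicity, $\lambda_k=n\ell$ when $\tau=k-\log_2n$. We can therefore read off how far the Gumbel law reaches.

\begin{corollary}\label{cor:range}
Suppose that $k-\log_2n\to\infty$. Then $P[X_n\le k]\sim e^{-\lambda_k}$ if and only if $\lambda_k=o(\sqrt{n/\ln n})$, and $P[X_n>k]\sim1-e^{-\lambda_k}$ if and only if $k=o(n)$.
\end{corollary}

The behaviour of $c$ and $\chi$ was left as an open problem in \cite{DPR}, where computations indicate that $c$ oscillates with an amplitude of about $10^{-9}$. We prove that the oscillation is really there.

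\begin{theorem}\label{thm:c}
The function $c$ is real-analytic and not constant, and $\chi'>0$ everywhere.
\end{theorem}
The question whether such a function is constant belongs to the embedding problem for analytic maps with two fixed points, studied by Karlin and McGregor \cite{KM}. Our short argument is in their spirit. For consensus protocols, the analogue of $\chi$ is shown to be injective in \cite{BP}.

\paragraph{Outline}
Section \ref{sec:over} explains the proofs and states the lemmas on which they rest. In Subsections \ref{sec:rate} and \ref{sec:all} we deduce Theorems \ref{thm:rate} and \ref{thm:all} from these lemmas. The remaining subsections prove the lemmas and Theorem \ref{thm:c}.

\paragraph{Further Notation}
Throughout, $n$ is large and $m=n-1$. We write $\alpha\lesssim\beta$ for $\alpha=O(\beta)$, and $\alpha\asymp\beta$ if also $\beta\lesssim\alpha$. Constants are absolute unless stated otherwise, and whp means with probability $1-o(1)$. The numbers of informed and uninformed nodes after round $t$ are $I_t$ and $U_t$. We put $\bar x_t=I_t/n$ and $\bar u_t=U_t/n$, and $\E_t$ denotes expectation given the first $t$ rounds. When a single round is considered, it leads from $(I,U)$ to $(I^+,U^+)$, and $x=I/n$, $u=1-x$.

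\section{Proof Overview}\label{sec:over}
Following \cite{DPR}, redirect every push aimed at the initial node to its sender. A round then consists of throwing $I$ balls into $m$ bins, $U$ of which are marked, and $U^+$ counts the marked bins that stay empty. Let $W=2I-I^+$ be the number of wasted pushes. The first assertion below goes back to Vatutin and Mikhailov \cite{VM}; we include a proof.

\begin{lemma}\label{lem:mom}
Both $U^+$ and $W$ are distributed as sums of independent Bernoulli variables. Moreover,
\[
\E U^+=ng(u)-\big(\tfrac32+O(1/n)\big)xg(u),\qquad \E W\le\tfrac32nx^2,\qquad \Var U^+\lesssim nx^2u,
\]
and if $x\le1/4$, then $\Var U^+=\frac32nx^2(1+O(x+1/I))$.
\end{lemma}

So $\bar u_t$ roughly follows the iterates of $g$, and we use a coordinate in which $g$ is a translation. Let
\[
\omega_j(u)=\sum_{t=0}^{j-1}g^{(t)}(u),\qquad \omega=\lim_{j\to\infty}\omega_j,\qquad \alpha(u)=\ln u+\omega(u),\qquad \Psi(u)=ue^{\omega(u)},
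\]
where $g^{(0)}(u)=u$. As $|g(u)|\le|u|e^{|u|-1}$, the convergence is locally uniform in the complex unit disc. We have $g^{(j)}(u)=ue^{\omega_j(u)-j}$, $\omega(g(u))=\omega(u)-u$ and $\alpha(g(u))=\alpha(u)-1$.

\begin{lemma}\label{lem:chi}
The function $\chi$ is real-analytic and $\chi'>0$. There is an analytic function $\iota$ on $[0,1)$ with $\iota(0)=0$ such that $\alpha(1-x)=\chi(\log_2(1/x)+\iota(x))$. In particular, $e^{\omega(1-x)}\asymp x^{-1/\ln2}$ and $|\omega'(1-x)|x+|\omega''(1-x)|x^2\lesssim1$ on $(0,1]$.
\end{lemma}
Let $\phi=\Psi$ and $K=e^{\omega(u)}$, or let $\phi=e^{\theta\omega}$ and $K=e^{\theta\omega(u)}$ with $\theta\in[1,2]$. Since $I\le I^+\le2I$, Taylor's formula and the two lemmas give
\begin{equation}\label{eq:step}
|\E\phi(U^+/n)-\phi(g(u))|\lesssim Ku/n,\qquad \Var\phi(U^+/n)\lesssim K^2u/n.
\end{equation}

For Theorem \ref{thm:rate} we follow an approximation of $P[X_n\le k\mid I_t]$ through time and add up its drift. Fix $k$ and put
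\[
Y_t=n\Psi(\bar u_t)e^{-(k-t)},\qquad \Phi(\xi)=\exp\big(-ne^{\chi(\xi)-k}\big),\qquad \Gamma_1=\frac{3\Phi''}{16\ln^22}-\frac{9\Phi'}{16\ln2}.
\]
While few nodes are informed, the approximation is $e^{-Y_t}$.

\begin{lemma}\label{lem:early}
If $\bar x_t\le1/4$, then
\[
\E_te^{-Y_{t+1}}-e^{-Y_t}=\frac1n\Gamma_1\Big(\log_2\frac{2^tn}{I_t}\Big)+O\Big(\frac{\bar x_t+1/I_t}{n}+n^{-3/2}\Big).
\]
\end{lemma}
Later, with $j$ rounds left, we use $H_j(U)=(1-\psi_j(U/n))^U$, where $\psi_j=e^{\omega_j-j}$. Note that $H_0$ is the indicator of $U=0$. Let $\Gamma_2(\lambda)=(\lambda^2+\lambda)e^{-\lambda}/2$.

\begin{lemma}\label{lem:late}
If $u\le3/4$ and $j\ge1$, then
\[
\E H_{j-1}(U^+)-H_j(U)=\frac1n\Gamma_2\big(ng^{(j)}(u)\big)+O\Big(\frac{u+e^{-j}}{n}+n^{-2}\Big).
\]
\end{lemma}
There are about $\log_2n$ rounds of the first kind and $\ln n$ of the second, and both phases contribute to the term of order $\ln n/n$. The upper tail needs only one more estimate.

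\begin{lemma}\label{lem:upper}
For all $k\ge0$ we have $P[X_n>k]\le(1+O(\ln n/n))\lambda_k\eta^k$.
\end{lemma}

The lower tail is harder, since an early finish changes the whole trajectory. For $z\in(0,1]$, let $\E_z$ refer to the law of one round reweighted by $z^{U^+}$, and let $M(I,z)=\E z^{U^+}$. The latter also makes sense for $z=0$. Put $y=1-z$. For $x\in(0,1]$, with $x>1/2$ if $z=0$, there is a unique $w=w(x,z)\in(0,1]$ with
\[
w=\rho x,\qquad\text{where }\rho=z+yf(w).
\]
Define the following functions of $(x,z)$:
\begin{gather*}
q=\frac{wy}{e^w-y},\qquad D=1-q(1-w),\qquad B=\frac{e^{x-w}}{\sqrt D},\qquad \hat x=\frac{f(w)}\rho,\\
\Lambda=w-x-x\ln\rho+u\ln(1-ye^{-w}),\qquad \kappa=-\partial_x^2\Lambda,\qquad d=\partial_x\hat x,\qquad s=(z\partial_z)^2\Lambda.
\end{gather*}

\begin{lemma}\label{lem:tilt}
Let $c_0>0$, and suppose that $D\ge c_0$ and $I\ge n^{1/4}$. Then $M(I,z)=(1+O(I^{-1/2}))Be^{n\Lambda}$. If $z>0$, then $\E_z(U^+-n(1-\hat x))^2$ is $O(nx^2z)$ for $x\le0.4$ and $O(nu)$ for $x>0.4$. The constants depend on $c_0$.
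\end{lemma}

The sequence \eqref{eq:rec} is the trajectory of an early finish, read backwards: $x_j$ is the informed fraction when $j$ rounds are left. Put $u_j=1-x_j$ and $z_j=u_j/(r_{j+1}-x_j)$, so that $z_0=0$. Write $\Lambda_j,B_j,\kappa_j,d_j,s_j$ for the values at $(x_j,z_{j-1})$, and let $L_j=u_{j-1}\ln z_{j-1}-\Lambda_j$, with $0\ln0=0$.

\begin{lemma}\label{lem:path}
The sequence $2^jx_j$ increases to a limit $2^\tau$, and $r_1\mapsto\tau$ is a decreasing homeomorphism from $(1,\infty)$ onto $(0,\infty)$. At $(x_j,z_{j-1})$ we have $w=w_j$, $\hat x=x_{j-1}$ and $\partial_x\Lambda=-\ln z_j$. Moreover, $J(\tau)=\sum_{j\ge1}L_j$, and \eqref{eq:Jexp} holds.
\end{lemma}

We reweight each round by the corresponding $z_j$. The key fact is that $\Lambda$ is concave in $x$, which makes the remaining likelihood ratio bounded. It therefore suffices to know the limit in distribution of the fluctuations around the trajectory. With independent standard normal variables $\mathcal N_i$, this limit and the resulting prefactor are
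\begin{equation}\label{eq:A}
Z_j=\sum_{i>j}\sqrt{s_i}\,\mathcal N_i\prod_{j<l<i}d_l,\qquad A(\tau)=\prod_{j\ge1}B_j\cdot\E\exp\Big(-\frac12\sum_{j\ge1}\kappa_jZ_j^2\Big).
\end{equation}

\begin{lemma}\label{lem:lower}
The function $A$ is finite, positive and continuous, and $A(\tau)\to1$ as $\tau\to\infty$. Formula \eqref{eq:low} holds uniformly for $0<\tau\le2\ln n$. If $\tau$ stays in a compact subset of $(0,\infty)$, then $P[X_n\le k-1]=o(P[X_n\le k])$.
\end{lemma}

\section{Proof of the Main Results}
\subsection{Proof of Theorem \ref{thm:rate} and Corollary \ref{cor:rate}}\label{sec:rate}
By monotonicity in $k$ we may assume that $1/(3n)\le\lambda\le6\ln n$. Then $\log_2n\le k\lesssim\ln n$. Let $\sigma$ be the minimum of $k$ and the first $t$ with $\bar x_t>1/4$. We claim that
\begin{equation}\label{eq:sums}
\E\sum_{t<\sigma}(\bar x_t+1/I_t)+\E|\sigma-\log_2n|+\E\sum_{\sigma\le t<k}\bar u_t\lesssim1.
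\end{equation}
For $t<\sigma$, the ratio $I_{t+1}/I_t$ lies in $[1,2]$ and has conditional mean at least $2-\frac32\bar x_t$. Hence
\[
\E_t[\bar x_{t+1}-\bar x_t]\ge\tfrac58\bar x_t,\qquad \E_t\Big[\frac1{I_t}-\frac1{I_{t+1}}\Big]\ge\frac5{16I_t},\qquad \E_t\log_2\frac{I_{t+1}}{I_t}\ge1-\tfrac32\bar x_t.
\]
Summing over $t<\sigma$ bounds the first term in \eqref{eq:sums} and gives $\E\sigma\le\log_2n+O(1)$. As $\sigma\ge\log_2n-2$, this bounds the second term. For the third, use that $\E_t\bar u_{t+1}\le e^{-1/4}\bar u_t$ when $\sigma\le t<k$.

Lemma \ref{lem:chi} gives $Y_0=\lambda(1+O(1/n))$. Put $\mu_t=ng^{(k-t)}(\bar u_t)$, so that $Y_t=\mu_te^{\omega(\mu_t/n)}$. Since $U_\sigma\ge n/2$,
\[
H_{k-\sigma}(U_\sigma)=(1-\mu_\sigma/U_\sigma)^{U_\sigma}=e^{-\mu_\sigma}+O(1/n)=e^{-Y_\sigma}+O(1/n).
\]
For $\sigma\le t<k$ we have $\mu_t/n\lesssim e^{-(k-t)}$, so $\Gamma_2(\mu_t)=\Gamma_2(Y_t)+O(e^{-(k-t)})$. Now $P[X_n\le k]=\E H_0(U_k)$. Summing Lemmas \ref{lem:early} and \ref{lem:late} and using \eqref{eq:sums}, we get
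\begin{equation}\label{eq:tele}
P[X_n\le k]=e^{-\lambda}+\frac1n\E\sum_{t<\sigma}\Gamma_1\Big(\log_2\frac{2^tn}{I_t}\Big)+\frac1n\E\sum_{\sigma\le t<k}\Gamma_2(Y_t)+O\Big(\frac1n\Big).
\end{equation}

The function $\Gamma_1$ is bounded and Lipschitz, uniformly in $n$ and $k$. So the $t$th term of the first sum differs from $\Gamma_1(\log_2n)$ by $O(1-I_t/2^t)$. The bound on $\E W$ gives $\E[1-I_t/2^t]\lesssim2^t/n$. With \eqref{eq:sums}, the first sum has expectation $\Gamma_1(\log_2n)\log_2n+O(1)$.

For the second sum, \eqref{eq:step} yields
\[
\E_tY_{t+1}=Y_t(1+O(1/n)),\qquad \Var_tY_{t+1}\lesssim Y_te^{\omega(\bar u_t)-(k-t)}\lesssim Y_t^2/n+Y_te^{-(k-t)},
\]
where the last step distinguishes $\bar u_t>1/2$ from $\bar u_t\le1/2$. Thus $\E Y_t\lesssim\lambda$ and $\E Y_t^2\lesssim\lambda^2+\lambda$ for $t\le k$. Splitting $Y_t-Y_0$ into its martingale and predictable parts gives
\[
\E|Y_t-\lambda|\lesssim\max\{1,\lambda\}\big(\sqrt{k/n}+e^{-(k-t)/2}\big).
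\]
Also $|\Gamma_2(Y)-\Gamma_2(\lambda)|\lesssim|Y-\lambda|/\max\{1,\lambda\}$ for all $Y\ge0$. Hence the second sum has expectation $(k-\log_2n)\Gamma_2(\lambda)+O(1)$. This equals $\Gamma_2(\lambda)\ln n+O(1)$, because $\Gamma_2(\lambda)\ln\lambda$ is bounded. At $\log_2n$ we have
\[
\Phi'=-\chi'\lambda e^{-\lambda},\qquad \Phi''=\big((\chi')^2(\lambda^2-\lambda)-\chi''\lambda\big)e^{-\lambda}.
\]
Substituting into \eqref{eq:tele} proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Apply Theorem \ref{thm:rate} to the $O(\ln n)$ values $k\ge1$ with $\lambda_k\ge1/n$, and Lemma \ref{lem:upper} to all larger $k$. The values $k\le0$ are negligible. This gives $\sum_k|P[X_n\le k]-e^{-\lambda_k}|\lesssim\ln n/n$, which implies all the upper bounds.

For the lower bound, replace $\lambda_k$ by $\lambda_ke^\delta$, and consider the two values of $k$ with $\lambda_k\in[1,e^2)$. If $|\delta|\ge n^{-3/4}$, the distribution functions differ there by $\gtrsim n^{-3/4}$. Otherwise they differ by
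\[
\lambda_ke^{-\lambda_k}\Big(\frac{\ln n}n(a\lambda_k+b-a)+\delta\Big)+O(1/n).
\]
As $a\ge1/2$, this has absolute value $\gtrsim\ln n/n$ for at least one of the two values.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all} and Corollary \ref{cor:range}}\label{sec:all}
The assertions on $A$ and $J$ are in Lemmas \ref{lem:path} and \ref{lem:lower}. Formula \eqref{eq:low} is in Lemma \ref{lem:lower} for $\tau\le2\ln n$, and for larger $\tau$ both of its sides tend to $1$.

Let $k_1$ be the first $k$ with $\lambda_k\le n^{-1/2}$. For $k\le k_1$, formula \eqref{eq:up} follows from Theorem \ref{thm:rate}. A given uninformed node is missed in the next round with probability at least $(1-1/m)^m=\eta/e$. So, for $k>k_1$,
\[
P[X_n>k]\ge P[X_n>k_1](\eta/e)^{k-k_1}\sim\lambda_k\eta^k,
\]
and Lemma \ref{lem:upper} is the matching upper bound.

For \eqref{eq:loc} we pass to subsequences. If $\lambda_k$ is bounded, the right side of \eqref{eq:low} is $\sim e^{-\lambda_k}$, and \eqref{eq:loc} follows from \eqref{eq:up} at $k-1$ and $k$. If $\lambda_k\to\infty$, then $\eta^k\to1$, and we need $P[X_n\le k-1]=o(P[X_n\le k])$. This is trivial if $\tau\to0$, and it is part of Lemma \ref{lem:lower} if $\tau$ has a limit in $(0,\infty)$. If $\tau\to\infty$, it follows from \eqref{eq:low} and $n(J(\tau-1)-J(\tau))\sim(e-1)\lambda_k$.

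Finally, if $\tau\to\infty$, then $\ln(e^{\lambda_k}P[X_n\le k])=(a+o(1))\tau\lambda_k^2/n+o(1)$, where $\tau=\ln(n/\lambda_k)+O(1)$. Together with \eqref{eq:up}, this proves the corollary.\qed

\subsection{Proof of Lemmas \ref{lem:early}--\ref{lem:upper}}
\begin{proof}[Proof of Lemma \ref{lem:early}]
Write $I=I_t$ and $\xi=\log_2(2^tn/I)$. By Lemma \ref{lem:chi}, $e^{-Y_{t+1}}=\phi(I^+)$, where
\[
\phi(i)=\Phi\big(\log_2(n/i)+\iota(i/n)+t+1\big).
\]
The first three derivatives satisfy $|\phi^{(l)}|\lesssim I^{-l}$ on $[I,2I]$. At $i=nf(x)=2I(1+O(x))$ we have $\phi(i)=e^{-Y_t}$ and
\[
2I\phi'(i)=-\frac{\Phi'(\xi)}{\ln2}+O(x),\qquad 4I^2\phi''(i)=\frac{\Phi''(\xi)}{\ln^22}+\frac{\Phi'(\xi)}{\ln2}+O(x).
\]
By Lemma \ref{lem:mom}, $I^+-nf(x)$ has mean $\frac32x(1+O(x))$ and second moment $\frac32nx^2(1+O(x+1/I))$. The Bernoulli representation bounds its third absolute moment by $O(nx^2+n^{3/2}x^3)$. Taylor's formula gives the claim, with main term $\frac3{4n}\cdot2I\phi'(i)+\frac3{16n}\cdot4I^2\phi''(i)$.
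\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:late}]
We may assume $U\ge1$. On functions on $\{0,\dots,U\}$, with the maximum norm, let $\cL H(V)=V(H(V-1)-H(V))$. One ball acts as the Markov operator $1+\cL/m$. The Markov operator $e^{x\cL}$ is binomial thinning with retention probability $p=e^{-x}$. Put
\[
H=H_{j-1},\qquad \psi=\psi_{j-1}(g(u)),\qquad K(V)=(1-\psi)^V,\qquad \cD=\psi\partial_\psi.
\]
Then $\cL^lK=(-\cD)^lK$ and $e^{x\cL}K(U)=(1-p\psi)^U=H_j(U)$. We claim that
\begin{equation}\label{eq:norms}
\|\cL^lH\|\lesssim1\quad(l\le4),\qquad \|\cL^l(H-K)\|\lesssim u\quad(l\le2).
\end{equation}
For $j=1$ this is clear, as $H=K$ is the indicator of $0$. For $j\ge2$ we have $\psi_{j-1}\le e^{-1/4}$ on $[0,3/4]$. So $H(V)=e^{-V\phi(V/n)}$, where $\phi\asymp e^{-j}$ and the first four derivatives of $\phi$ are $O(e^{-j})$. Also $K(V)=e^{-V\phi(g(u))}$. Differentiating in the real variable $V\in[0,U]$ gives $|H^{(l)}|\lesssim(1+V)^{-l}$ and $|(H-K)^{(l)}|\lesssim u(1+V)^{-l}$. This proves \eqref{eq:norms}, because $\cL^l$ is a linear combination of the operators $V(V-1)\cdots(V-i+1)\nabla^i$ with $i\le l$, where $\nabla$ is the backward difference.

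All operators involved commute, and Markov operators are contractions. We have
\[
(1+\cL/m)^I-e^{I\cL/m}=\sum_{i<I}(1+\cL/m)^ie^{(I-1-i)\cL/m}\big(1+\cL/m-e^{\cL/m}\big).
\]
Applied to $H$, the last factor gives $-\cL^2H/(2m^2)+O(n^{-3})$. By the same identity, the first two factors act on $\cL^2H$ as $e^{x\cL}$, up to $O(1/n)$. Since $I/m-x$ and $I/m^2$ are both $1/n+O(u/n+n^{-2})$, we obtain
\begin{equation}\label{eq:depo}
\E H(U^+)=e^{x\cL}H(U)-\frac1n\Big(\cD+\frac{\cD^2}2\Big)(1-p\psi)^U+O\Big(\frac un+n^{-2}\Big).
\end{equation}
For $j=1$ the claim allows an error $O(1/n)$, and we are done. For $j\ge2$, let $V\sim\mathrm{Bin}(U,p)$. Expanding $\psi_{j-1}(V/n)$ around $g(u)=Up/n$ gives
\[
H(V)=K(V)+\omega_{j-1}'(g(u))\frac{V-Up}n\cD K(V)+O\Big(\frac{(V-Up)^2}{n^2}\Big).
\]
Here $\E[(V-Up)K(V)]=(1-p)\cD(1-p\psi)^U$. Since $\omega_{j-1}'(0)=\sum_{t<j-1}e^{-t}$, we also have $(1-p)\omega_{j-1}'(g(u))=1+O(u+e^{-j})$. Hence
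\[
e^{x\cL}H(U)=H_j(U)+\frac1n\cD^2(1-p\psi)^U+O\Big(\frac{u+e^{-j}}n\Big).
\]
Insert this into \eqref{eq:depo} and use $(\cD^2/2-\cD)(1-p\psi)^U=\Gamma_2(Up\psi)+O(e^{-j})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
By \eqref{eq:step}, there is a constant $C$ such that, for $\theta\in[1,2]$,
\[
\E_te^{\theta\omega(\bar u_{t+1})}\le\exp\big(\theta\omega(\bar u_t)-(\theta-C/n)\bar u_t\big).
\]
Iterating and using $\omega\ge0$ gives
\begin{equation}\label{eq:expmom}
\E\exp\Big((\theta-C/n)\sum_{t<k}\bar u_t\Big)\le e^{\theta\omega(1-1/n)}.
\end{equation}
A ball misses a given bin with probability $1-1/m$, and given this it is uniform on the other bins. Therefore $\E U_k=m\,\E(1-1/m)^{\sum_{t<k}\tilde I_t}$, where $\tilde I_t$ refers to \emph{push} on $K_m$. Write $(1-1/m)^m=\eta/e=e^{-\vartheta}$, so that $\vartheta=1+O(1/n)$. Applying \eqref{eq:expmom} on $K_m$ with $\theta=\vartheta+C/m$ yields
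\[
P[X_n>k]\le\E U_k\le m(\eta/e)^ke^{(1+O(1/n))\omega(1-1/m)}.
\]
The claim follows, since $\omega(1-1/m)=\chi(\log_2n)+O(1/n)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:tilt}}
We first collect formulas for the functions of Section \ref{sec:over}. Let $h(w)=f(w)-wf'(w)$. On $[0,1]$ we have $h(w)\asymp w^2$, and $h(w)=\frac32w^2+O(w^3)$. The map $w\mapsto w/\rho$ has derivative $(z+yh)/\rho^2>0$, so $w(x,z)$ is well defined. The equation $w=\rho x$ says that $w$ is a critical point of $w-x-x\ln(w/x)+u\ln(1-ye^{-w})$, and $\Lambda$ is the critical value. Rearranging and differentiating gives, with $\theta=-\ln z$,
\begin{gather}
x-w=uq,\qquad 1-w=u(1+q),\qquad 1-ye^{-w}=\frac\rho{1+q},\notag\\
\partial_x\Lambda=-\ln\frac{\rho^2}{1+q},\qquad \partial_\theta\Lambda=\hat x-1=-\frac{uz}{e^w-y},\label{eq:first}\\
\partial_xw=\frac{w(1+q)}{xD},\qquad \partial_xq=\frac{q(1+q)(1-w-q)}{xD},\notag\\
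\kappa=\frac{q(3+q-w)}{xD},\qquad d=\frac{zf'(w)}{z+yh(w)},\qquad s=\frac{xz(1-f(w))h(w)}{w(z+yh(w))}.\label{eq:second}
\end{gather}
Since $e^w-y\asymp w+z\asymp\rho$, we have $q\asymp xy$. Also $q\le y$ and $q\le x/u$. From $2w-\frac32w^2\le f(w)\le2w$ we get $w\ge\frac23(2-1/x)$, and $w\le5xz$ if $x\le0.4$. As $D\ge\max\{1-q,w\}$, we conclude that
\begin{gather}
D\ge\max\{z,\tfrac23|2x-1|\},\qquad y\lesssim\kappa\lesssim\frac yD,\qquad 0\le\ln B\lesssim\frac{x-w}D,\qquad |\partial_x\ln B|\lesssim\frac y{D^2},\label{eq:bounds}\\
0\le d\le2,\qquad d\le0.8\ \text{ if }x\ge0.9,\qquad s\lesssim u,\qquad s\lesssim x^2z\ \text{ if }x\le0.4.\label{eq:ds}
\end{gather}

Let $S$ be the sum of $m$ independent variables, one for each bin. For an unmarked bin the variable is Poisson with mean $w$. For a marked bin it has the Poisson law with the weight of $0$ multiplied by $z$, renormalized. Then $\E S=I-w$ and $\Var S=ID-w$. Exponential generating functions give
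\[
M(I,z)=I!\,(mw)^{-I}e^{(I-1)w}(e^w-y)^UP[S=I],
\]
and so, by Stirling's formula,
\begin{equation}\label{eq:exact}
M(I,z)=(1+O(1/I))\sqrt{2\pi I}\,e^{x-w}P[S=I]\,e^{n\Lambda}.
\end{equation}
For $x=1/2$ and $z=0$ this remains true with $w=0$ and $P[S=I]=1$. If $\varsigma^2=\Var S\ge1$, then, uniformly in $l\in\mathbb Z$,
\begin{equation}\label{eq:llt}
P[S=l]=\frac1{\sqrt{2\pi}\varsigma}\Big(e^{-(l-\E S)^2/2\varsigma^2}+O(1/\varsigma)\Big).
\end{equation}
To see this, let $(p_i)$ be the law of one summand. Since $p_{i+1}\le p_i/(i+1)$ for $i\ge1$, its variance and its third absolute central moment are both $\asymp p_0p_1+p_1p_2$. The squared modulus of its characteristic function is at most $1-2(p_0p_1+p_1p_2)(1-\cos t)$. So the Lyapunov ratio $\mathsf L$ of $S$ is $O(1/\varsigma)$, and $|\E e^{itS}|\le e^{-\Omega(\varsigma^2t^2)}$ on $[-\pi,\pi]$. By \cite[Ch.~V, Lemma 1]{Pe}, the characteristic function of $(S-\E S)/\varsigma$ is within $16\mathsf L|t|^3e^{-t^2/3}$ of $e^{-t^2/2}$ for $|t|\le1/(4\mathsf L)$. Fourier inversion yields \eqref{eq:llt}, and the first assertion of the lemma follows.

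Under $\E_z$, the contents of the bins are distributed as the summands of $S$ given $S=I$. Apply \eqref{eq:llt} to $S$, and to $S$ with one summand removed. This shows that the conditioning multiplies the probability that a given bin holds $l$ balls by $1+O((1+l)I^{-1/2})$. Now $W$ is the number of balls in unmarked bins plus the number of balls beyond the first in marked bins. Summing over the bins, and using the factorial decay of the $p_i$, we get
\[
\E_zU^+=n(1-\hat x)\big(1+O(I^{-1/2})\big),\qquad \E_zW=\big(n(2x-\hat x)-w\big)\big(1+O(I^{-1/2})\big).
\]
Reweighting preserves the Bernoulli representation, so the common variance of $U^+$ and $W$ is at most each of these means. For $x>0.4$ the first formula gives the bound $O(nu)$. For $x\le0.4$ use the second, together with $U^+-n(1-\hat x)=W-n(2x-\hat x)$ and $2x-\hat x\le\frac32xw\lesssim x^2z$.\qed

\subsection{Proof of Lemma \ref{lem:path}}
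Put $v_j=1-w_j$, $\eps_j=r_j-1$, $\nu_j=x_j-w_j=\eps_jw_j$ and $y_j=1-z_j$. The recursion can be written as
\begin{equation}\label{eq:rec2}
r_{j+1}=r_j(1+\eps_jv_j),\quad \eps_{j+1}=\eps_j(1+r_jv_j),\quad f(w_{j+1})=\frac{w_j}{1+\eps_jv_j},\quad g(v_{j+1})=\frac{r_jv_j}{1+\eps_jv_j},
\end{equation}
with $f(w_1)=1/r_1$. In particular, it is well defined and $f(w_{j+1})\le w_j$, so $w_j\to0$ geometrically. As $x_j=x_{j-1}w_j/f(w_j)$, the sequence $2^jx_j$ increases to $2^\tau$, where
\[
\tau=\sum_{j\ge1}\log_2\frac{2w_j}{f(w_j)}\asymp\sum_{j\ge1}w_j.
\]
By induction, increasing $r_1$ increases every $r_j$ and decreases every $w_j$. So $\tau$ is strictly decreasing and continuous in $r_1$. As $r_1\to1$, every $w_j$ tends to $1$, and $\tau\to\infty$. As $r_1\to\infty$, we have $\tau\asymp w_1\asymp1/r_1$.

Next, $z_{j-1}+y_{j-1}f(w_j)=1/r_j$. So at $(x_j,z_{j-1})$ we have $w=w_j$, $\rho=1/r_j$ and $\hat x=x_{j-1}$. Also $z_j=u_j/(r_j^2v_j)=\rho^2/(1+q)$, and \eqref{eq:first} gives $\partial_x\Lambda=-\ln z_j$.

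Let $j^*\ge2$ be the least $j$ with $2^{\tau-j}\le0.4$. We record some estimates that are also needed later.

\begin{lemma}\label{lem:est}
\begin{itemize}
\item[a)] For all $j\ge1$ we have $x_ju_jy_{j-1}\asymp\nu_j\lesssim\eps_1$. For $j\ge j^*-1$ we have $x_j\asymp2^{\tau-j}$ and $2^{\tau-j}/x_j=1+O(w_{j+1})$. For $j\ge j^*$ we have $0\le L_j\lesssim\nu_j^2$.
\item[b)] There is $c_1\in(0,0.05)$ such that $D(x,z_{j-1})\ge c_1$ whenever $j\ge2$ and $|x-x_j|\le c_1$. This also holds for $j=1$ if $c_1$ may depend on a positive lower bound for $\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The first relation is $x-w=uq\asymp xuy$. Since $w_j-w_{j+1}\ge f(w_{j+1})-w_{j+1}\ge w_{j+1}v_{j+1}/2$, we have $\sum_jw_jv_j\lesssim1$. By \eqref{eq:rec2},
\[
\nu_{j+1}/\nu_j\le(1+v_j)w_{j+1}/f(w_{j+1}).
\]
As $(2-w)w/f(w)=1+O(w(1-w))$, it follows that $\nu_j\lesssim\nu_1\le\eps_1$. The statements on $x_j$ follow from $2^{\tau-j}/x_j=\prod_{i>j}2w_i/f(w_i)$. Finally, differentiating $-\Lambda+\theta\partial_\theta\Lambda$ in $\theta$ shows that, for $j\ge2$,
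\begin{equation}\label{eq:Lint}
L_j=\int_0^{-\ln z_{j-1}}\theta\,s(x_j,e^{-\theta})\,d\theta.
\end{equation}
For $j\ge j^*$ this is $O(x_j^2y_{j-1}^2)=O(\nu_j^2)$ by \eqref{eq:ds}.

b) By \eqref{eq:bounds}, for $j\ge2$ it suffices to bound $z_{j-1}$ from below when $x_j\in[0.4,0.6]$. There is no such $j$ if $\tau\le1/2$. If $\tau$ is large, then $y_{j-1}\lesssim\eps_1$ is small. In the remaining compact range of $\tau$, the index $j$ is bounded, and $z_{j-1}$ is positive and continuous. For $j=1$ use $2x_1-1\asymp w_1$.
\end{proof}

From \eqref{eq:first} we get $u_j\ln z_j-\Lambda_j=\nu_j-\ln r_j$, and so
\begin{equation}\label{eq:Lsum}
\sum_{j\le N}L_j=\sum_{j\le N}(\nu_j-\ln r_j)-u_N\ln z_N.
\end{equation}
By \eqref{eq:rec2}, $\ln v_{j+1}-w_{j+1}=\ln v_j+2\ln r_j-\ln r_{j+1}$, and $\ln v_1-w_1=\ln(\eps_1/r_1)$. Summing these identities turns \eqref{eq:Lsum} into $\ln\eps_1+\sum_{j\le N}x_j+x_N\ln z_N-\ln u_N$. The series $\sum L_j$ converges by Lemma \ref{lem:est}. Hence the limit in \eqref{eq:J} exists, and $J=\sum_jL_j$.

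It remains to prove \eqref{eq:Jexp}. Let $\tau\to\infty$, and put $\eps=\eps_1\to0$, $T=\ln(1/\eps)$ and $\mu=\chi'(-\tau)/\ln2$. We express both $\ell$ and $J$ through $\eps$.

\smallskip\noindent\emph{The size of $\nu_j$.} For $j\le j^*$ we have $w_j\ge x_{j^*}-O(\eps)\gtrsim1$, and so $\eps_j\lesssim\eps$. Since $v_j\le g(v_{j+1})=v_{j+1}e^{-w_{j+1}}$, the $v_j$ grow geometrically in this range, starting from $v_1\asymp\eps$. Thus $\sum_{j\le j^*}v_j\lesssim1$ and $j^*\lesssim T$. For $j\ge j^*$ we have $1.6\le\eps_{j+1}/\eps_j\le2+\eps_j$. So if $j_1$ is the last index with $\eps_j\le1/T$, then $\eps_{j_1}\asymp1/T$ and $\sum_{j\le j_1}\eps_j=o(1)$.

Let $\beta(v)=v\alpha'(v)$. Then $\beta(0)=1$ and $\beta(v)=(1+v)\beta(g(v))$. By Lemma \ref{lem:chi}, $\beta(v)\asymp1/(1-v)$, $|\beta'/\beta|\lesssim1/(1-v)$, and $w\beta(1-w)=\chi'(-\log_2w)/\ln2+O(w)$. For $j\le j_1$, \eqref{eq:rec2} gives
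\begin{equation}\label{eq:gv}
g(v_{j+1})=v_j+\eps_jv_jw_j(1+O(\eps_j)).
\end{equation}
Hence $\eps_j(1+v_j)/\beta(v_j)$ changes by a factor $1+O(\eps_j)$ in each step. It therefore equals $(1+o(1))\eps$, uniformly for $j\le j_1$. For $j^*<j\le j_1$ we also have $-\log_2w_j=j-\tau+O(x_j+\eps_j)$. We obtain
\begin{equation}\label{eq:nu}
\nu_j=\eps\big(1+o(1)+O(v_j)\big)\quad(j\le j^*),\qquad \nu_j=\eps\big(\tfrac\mu2+o(1)+O(x_j)\big)\quad(j^*<j\le j_1),
\end{equation}
and $\nu_j\asymp\eps$ for all $j\le j_1$. In particular $x_{j_1}\asymp\eps T$. So $j_1-j^*\sim T/\ln2$, and $\sum_{j>j_1}\nu_j\lesssim\sum_{j>j_1}\min\{\eps,x_j\}=o(T\eps)$.

\smallskip\noindent\emph{The value of $\ell$.} By Lemma \ref{lem:chi}, $\ln\ell=\lim_j(\alpha(u_j)-j)$. We have $\alpha(v_1)-1=\ln\eps+O(\eps)$ and $\alpha(u_{j^*})=\alpha(v_{j^*})+O(\eps)$. For $j<j^*$, \eqref{eq:gv} gives
\[
\alpha(v_{j+1})-\alpha(v_j)-1=\beta(v_j)\nu_j(1+O(\eps))=\eps(1+o(1)+O(v_j)).
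\]
For $j>j^*$ we have $x_{j-1}-f(x_j)=x_j\big(f(w_j)/w_j-f(x_j)/x_j\big)=\frac32x_j\nu_j(1+O(x_j))$, and so
\[
\alpha(u_j)-\alpha(u_{j-1})-1=\alpha(1-f(x_j))-\alpha(1-x_{j-1})=\tfrac34\nu_j(\mu+O(x_j)).
\]
Summing shows first that $\ln\ell=\ln\eps+O(T\eps)$. Hence $T=\tau+O(1)=j^*+O(1)$. With \eqref{eq:nu} it then shows that
\begin{equation}\label{eq:ell}
\ln\ell=\ln\eps+\Big(1+\frac{3\mu^2}{8\ln2}+o(1)\Big)\tau\eps=\ln\eps+(2a(-\tau)+o(1))\tau\eps.
\end{equation}

\smallskip\noindent\emph{The value of $J$.} Take $N=j^*$ in \eqref{eq:Lsum}, and use $\sum_{j\le N}\ln(1+\eps_jv_j)=\ln(r_{N+1}/r_1)$ and $1/z_N=1+\eps_{N+1}/u_N$. This gives
\begin{align*}
\sum_{j\le j^*}L_j&=\ln r_1+\sum_{j\le j^*}\big(\nu_j-\ln r_j+\ln(1+\eps_jv_j)\big)+O(\eps^2)\\
&=\eps+\sum_{j\le j^*}\tfrac12\eps_j^2(1-v_j^2)+O(\eps^2)=\eps+(\tfrac12+o(1))\tau\eps^2.
\end{align*}
For $j^*<j\le j_1$, the upper limit in \eqref{eq:Lint} is $\eps_j(1+O(x_j+\eps_j))$. By \eqref{eq:second}, $s=\frac32x_j^2(1+O(x_j+\eps_j))$ on the range of integration. So $L_j=\frac34\nu_j^2(1+O(x_j+\eps_j))$, and these terms sum to $(3\mu^2/(16\ln2)+o(1))\tau\eps^2$. The terms with $j>j_1$ sum to $o(\tau\eps^2)$. Thus $J=\eps+(a(-\tau)+o(1))\tau\eps^2$, and \eqref{eq:ell} yields \eqref{eq:Jexp}.\qed

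\subsection{Proof of Lemma \ref{lem:lower}}
By passing to subsequences, we may assume that $\tau$ tends to $0$, to a limit in $(0,\infty)$, or to $\infty$.

\smallskip\noindent\emph{Change of measure.} Let $t_0=\lfloor\frac13\log_2n\rfloor$ and $N=k-t_0$. Always $I_{t_0}\le2^{t_0}$, with equality whp by the bound on $\E W$. By the obvious coupling, the probability of finishing within a given number of rounds increases with the number of informed nodes. So $P[X_n\le k]$ is asymptotic to the probability $P^*$ of finishing within $N$ rounds from $2^{t_0}=n2^{\tau-N}$ informed nodes.

Start there, and let $V_j$ be the number of uninformed nodes when $j$ rounds are left. Put $\tilde x_j=1-V_j/n$ and $\delta_j=V_j-nu_j$. Let $Q$ be the law under which the step from $V_j$ to $V_{j-1}$ is reweighted by $z_{j-1}^{V_{j-1}}$, for $2\le j\le N$. Then
\[
P^*=z_N^{V_N}\,\E_Q\prod_{j=1}^NM(n-V_j,z_{j-1})z_j^{-V_j}=z_N^{\delta_N}\,e^{-n\sum_{j\le N}L_j}\,\E_Q\,e^{\sum_{j\le N}R_j},
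\]
where $R_j=\ln M(n-V_j,z_{j-1})-n\Lambda_j-\delta_j\ln z_j$. Lemma \ref{lem:est} gives $|\delta_N|\lesssim nx_Nw_{N+1}\lesssim nx_N^2z_N$ and $n\sum_{j>N}L_j\lesssim nx_N^2\le n^{-1/3}$. Hence
\begin{equation}\label{eq:FK}
P[X_n\le k]\sim e^{-nJ(\tau)}\,\E_Q\,e^{\sum_{j\le N}R_j}.
\end{equation}

Let $j\ge2$, or let $j=1$ and $\tau\not\to0$. If $|\delta_j|\le c_1n$ or $z_{j-1}\ge1/2$, then $D$ is bounded below between $x_j$ and $\tilde x_j$. Lemmas \ref{lem:tilt} and \ref{lem:path} and Taylor's formula give
\begin{equation}\label{eq:R}
R_j=\ln B_j-\frac{\tilde\kappa_j\delta_j^2}{2n}+O\Big(\frac{y_{j-1}|\delta_j|}n+n^{-1/6}\Big),
\end{equation}
where $\tilde\kappa_j\asymp y_{j-1}$ is the value of $\kappa(\cdot,z_{j-1})$ at an intermediate point. In the remaining case, \eqref{eq:exact} and $\kappa\gtrsim y$ give $R_j\le O(\ln n)-\Omega(n)$. So, in all cases,
\begin{equation}\label{eq:Rup}
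R_j\le\ln B_j+O(n^{-1/6}).
\end{equation}
As $N\lesssim\ln n$, the terms $O(n^{-1/6})$ have sum $o(1)$.

\smallskip\noindent\emph{Fluctuations.} We show that there is an event $\mathcal E$ with $Q(\mathcal E)\to1$ such that, in the $L^2$ norm,
\begin{equation}\label{eq:fluct}
n^{-1/2}\|\delta_j1_{\mathcal E}\|+\|Z_j\|\lesssim\tau\,0.8^{|j-j^*|}.
\end{equation}
Let $\zeta_j=V_{j-1}-n(1-\hat x(\tilde x_j,z_{j-1}))$. Then
\begin{equation}\label{eq:lin}
\delta_{j-1}=\tilde d_j\delta_j+\zeta_j,
\end{equation}
where $\tilde d_j$ is the value of $d(\cdot,z_{j-1})$ at a point between $x_j$ and $\tilde x_j$. For $j\ge j^*$ we always have $\tilde x_j\le2^{\tau-j}\le0.4$, so Lemma \ref{lem:tilt} gives $\|\zeta_j\|\lesssim\sqrt n\,2^{\tau-j}\sqrt{z_{j-1}}$. With $d\le2$ and the bound on $\delta_N$, we get
\begin{equation}\label{eq:fluct2}
n^{-1/2}\|\delta_j\|\lesssim2^{\tau-j}\sum_{i\ge j}\sqrt{z_i}\qquad(j^*-1\le j\le N).
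\end{equation}
Here $z_i\le1/r_{i+1}$, and $\eps_{i+1}\ge1.6\eps_i$ for $i\ge j^*$. So $\sum_{i\ge j^*-1}\sqrt{z_i}\lesssim\tau$. Indeed, for large $\tau$ we use $\ln(1/\eps_1)=\tau+O(1)$. For small $\tau$ we use $j^*=2$ and $\eps_2\asymp r_1^2\asymp\tau^{-2}$. This proves the bound on $\delta_j$ for $j\ge j^*-1$, which covers all $j$ if $\tau\le1/2$.

Let $j'$ be the largest index with $x_{j'}\ge0.95$. Since $x_{j-1}\ge f(x_j)$ and $x_{j^*}\asymp1$, we have $j^*-j'\lesssim1$. Let $\mathcal E$ be the event that $|\delta_j|\le c_1n$ for $\max\{j',2\}\le j<j^*$. Go through these boundedly many rounds in turn. By Chebyshev's inequality, $|\delta_j|\le c_1n$ whp. On this event Lemmas \ref{lem:est}\,b) and \ref{lem:tilt} apply, so the next norm is again $O(\sqrt n\,\tau)$. Thus $Q(\mathcal E)\to1$.

On $\mathcal E$, for $2\le j\le j'$, we have $\tilde x_j\ge0.9$. Hence $\tilde d_j\le0.8$ and $\E_Q[\zeta_j^2\mid V_j]\lesssim V_j$. Reweighting only lowers the mean of $U^+$, so also $\E_Q[V_{j-1}\mid V_j]\le e^{-0.9}V_j$. Now \eqref{eq:lin} gives the remaining bounds on $\delta_j$. The same computation, with \eqref{eq:ds} in place of Lemma \ref{lem:tilt}, gives \eqref{eq:fluct2} and \eqref{eq:fluct} for $Z_j$.

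We have $\ln B_j\lesssim\nu_j\le2^{\tau-j}$ and $\kappa_j\lesssim1$ for $j\ge2$. So everything in \eqref{eq:A} converges locally uniformly in $\tau$, and $A$ is finite, positive and continuous. Also $\prod_{j>N}B_j\to1$. By \eqref{eq:fluct}, whp $\sum_j|\delta_j|=o(n)$. Hence whp \eqref{eq:R} applies to all the indices for which it was stated, and its error terms have sum $o(1)$.

\smallskip\noindent\emph{The case $\tau\to\infty$.} Here $\eps_1\asymp e^{-\tau}$, and $\sum_j\ln B_j\lesssim\sum_j\min\{\eps_1,2^{\tau-j}\}\to0$. For $j<j^*$, \eqref{eq:rec2} gives $v_j\ge v_{j+1}/3$, and we have $u_j\asymp v_j$. So Lemma \ref{lem:est}\,a) gives $y_{j-1}\lesssim\min\{1,\eps_13^{|j-j^*|}\}$ for all $j$. Therefore
\[
\sum_jy_{j-1}\,\tau^2\,0.64^{|j-j^*|}\lesssim\tau^2\eps_1^{1/3}\to0.
\]
By \eqref{eq:fluct}, $A(\tau)\to1$, and $\sum_jR_j\to0$ in probability. By \eqref{eq:Rup} and bounded convergence, the expectation in \eqref{eq:FK} tends to $1$. Since $\Xi(2^k-n)\to1$, we obtain \eqref{eq:low}.

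\smallskip\noindent\emph{The case $\tau\to\tau_0\in(0,\infty)$.} For fixed $j$, the pair $(x_j,z_{j-1})$ converges, and $\tilde x_j-x_j\to0$ in probability. If $j\ge2$, the limit of $z_{j-1}$ lies in $(0,1)$. Apply Lemma \ref{lem:tilt} at $z_{j-1}$ and at $z_{j-1}e^{t/\sqrt n}$. This shows that, for every real $t$, in probability,
\[
\ln\E_Q\big[e^{t\zeta_j/\sqrt n}\mid V_j\big]-s_jt^2/2\to0.
\]
So any fixed number of the $\zeta_j/\sqrt n$ converge to independent centred normal variables, with variances $s_j$ taken at $\tau_0$. Iterate \eqref{eq:lin} from a large fixed index $l$. By \eqref{eq:fluct2}, the contribution of $\delta_l/\sqrt n$ has norm $O(\sum_{i\ge l}\sqrt{z_i})$, which tends to $0$ as $l\to\infty$. Hence $(\delta_j/\sqrt n)_j$ converges to $(Z_j)_j$ in finite-dimensional distributions.

By \eqref{eq:R} and \eqref{eq:fluct}, $\sum_jR_j$ converges in distribution to $\sum_j(\ln B_j-\kappa_jZ_j^2/2)$. By \eqref{eq:Rup}, the expectation in \eqref{eq:FK} tends to $A(\tau_0)$, which proves \eqref{eq:low}. Inserting the indicator of $V_1=0$ into that expectation gives an asymptotic upper bound for $P[X_n\le k-1]$. As $u_1$ is bounded below, $Q(V_1=0)\to0$. This proves the last assertion of the lemma.

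\smallskip\noindent\emph{The case $\tau\to0$.} Put $\Delta=2^k-n\asymp n\tau$ and $\tilde\Delta=n-2V_1\le\Delta$. By \eqref{eq:fluct}, $\sum_{j\ge2}(R_j-\ln B_j)\to0$ in probability. It remains to treat $R_1$.

For $z=0$ and $x\downarrow1/2$ we have $xD\sim2x-1\asymp w$ and $\kappa\asymp1/(2x-1)$. Since $w_2\lesssim\tau^2$, Lemma \ref{lem:est}\,a) gives $n(2x_1-1)=\Delta(1+O(\tau))$. Thus $\kappa_1\asymp1/\tau$, and \eqref{eq:fluct} shows that $A(\tau)\sim\prod_jB_j$.

If $\tilde\Delta<0$, then $e^{R_1}=0$. Otherwise \eqref{eq:exact} gives
\[
e^{R_1}/B_1=(1+o(1))\sqrt{2\pi\Delta}\,P[S=I]\,e^{-\tilde\kappa_1\delta_1^2/(2n)},\qquad \tilde\kappa_1\gtrsim n/\Delta,
\]
where $S$ belongs to the state $V_1$. By \eqref{eq:llt}, $P[S=I]\lesssim(1+\tilde\Delta)^{-1/2}$. If $\tilde\Delta<\Delta/2$, then $|\delta_1|\ge\Delta/5$, and the exponential factor is $e^{-\Omega(\Delta)}$. So $e^{R_1}/B_1$ is bounded.

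By \eqref{eq:fluct}, $\|\delta_1\|\lesssim\sqrt{\tau\Delta}=o(\sqrt\Delta)$. Hence $\tilde\Delta/\Delta\to1$, and the exponential factor tends to $1$, both in probability. Pass to a further subsequence on which $\Delta\to\infty$ or $\Delta$ is constant. In the first case \eqref{eq:llt} gives $P[S=I]\sim(2\pi\Delta)^{-1/2}$. In the second, whp $\tilde\Delta=\Delta$ and $w\asymp1/n$. Then $S-V_1$ is a sum of independent variables that equal $1$ with probability $O(1/n)$ and exceed $1$ with probability $O(n^{-2})$, and its mean tends to $\Delta$. So it is asymptotically Poisson, and $P[S=I]\to\Delta^\Delta e^{-\Delta}/\Delta!$. In both cases $e^{R_1}/(B_1\Xi(\Delta))\to1$ in probability. Bounded convergence in \eqref{eq:FK} gives \eqref{eq:low}.\qed

\subsection{Other Proofs}
\begin{proof}[Proof of Lemma \ref{lem:mom}]
One ball changes the generating function $G$ of the number of empty marked bins into $G+(1-z)G'/m$. Initially $G=z^U$. If all zeros $a_i$ of $G$ are real, and hence nonpositive, then
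\[
mG+(1-z)G'=G\cdot\Big(m-\deg G+\sum_i\frac{1-a_i}{z-a_i}\Big)
\]
has no nonreal zeros. So, after any number of balls, $G$ is a product of Bernoulli generating functions. The same holds for the number $W_i$ of wasted balls among the first $i$, whose generating function differs from $G$ by a power of $z$. In particular $\Var U^+\le\min\{\E U^+,\E W\}$.

The formula for $\E U^+=U(1-1/m)^I$ follows from $-\ln(1-1/m)=1/n+3/(2n^2)+O(n^{-3})$. Given the past, ball $i$ is wasted with probability $(I+i-2-W_{i-1})/m$. Hence $\E W\le\frac32I(I-1)/m\le\frac32nx^2$, and the first inequality is an equality up to a factor $1+O(x)$. For $x\le1/4$, the martingale part of $W$ has variance $(1+O(x))\E W$. The predictable part has standard deviation at most $(I/m)\sqrt{\E W}$. All claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chi} and Theorem \ref{thm:c}]
The entire function $f$ has $f(0)=0$ and $f'(0)=2$. By Poincar\'e's theorem on repelling fixed points \cite[\S8]{Mi}, there is an entire function $F$, real on the real axis, with $F(0)=0$, $F'(0)=1$ and $F(2\zeta)=f(F(\zeta))$. On $(0,1)$ we have $f'>0$, and the iterates of $f$ tend to $1$. So $F$ maps $[0,\infty)$ onto $[0,1)$ with positive derivative.

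The function $\tilde\chi(\xi)=\alpha(1-F(2^{-\xi}))$ is real-analytic. It has positive derivative and satisfies $\tilde\chi(\xi+1)=\tilde\chi(\xi)+1$. With $\iota(x)=\log_2(x/F^{-1}(x))$ we have $\alpha(1-x)=\tilde\chi(\log_2(1/x)+\iota(x))$. The inner limit in \eqref{eq:c} equals $\alpha(1-2^{-i-\xi})-i$, which tends to $\tilde\chi(\xi)$. So $\tilde\chi=\chi$. The estimates on $\omega$ follow from this representation for $x\le1/2$, and from analyticity in the unit disc for $x\ge1/2$.

Suppose now that $c$ equals a constant $c_0$. Then
\begin{equation}\label{eq:const}
u=1-F\big(2^{c_0-\alpha(u)}\big)\qquad\text{for }0<u<1.
\end{equation}
The point $g(-1)=-e^{-2}$ lies in the unit disc, so $\omega(u)=u+\omega(g(u))$ extends holomorphically to a neighbourhood of $-1$. Continue $\ln u$ through the upper half of the disc. Since $F$ is entire, \eqref{eq:const} remains valid near $-1$. But $g'(-1)=0$, so
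\[
\alpha'(u)=\frac{1+u}u+g'(u)\,\omega'(g(u))
\]
vanishes at $u=-1$. Differentiating \eqref{eq:const} there gives $1=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} A.~Amri and P.~Chassaing. The impatient collector. arXiv:1906.11012, 2019.
\bibitem{BP} J.~Becker and K.~Panagiotou. Limit laws for consensus protocols on the complete graph. arXiv:2605.19131, 2026.
\bibitem{DPR} R.~Daknama, K.~Panagiotou and S.~Reisser. Asymptotics for push on the complete graph. \emph{Stochastic Process. Appl.}, 2021. arXiv:2003.10762.
\bibitem{DKo} B.~Doerr and A.~Kostrygin. Randomized rumor spreading revisited. \emph{ICALP}, 2017. Long version: arXiv:2303.11150.
\bibitem{DK} B.~Doerr and M.~K\"unnemann. Tight analysis of randomized rumor spreading in complete graphs. \emph{ANALCO}, 2014.
\bibitem{DNW} P.~Dupuis, C.~Nuzman and P.~Whiting. Large deviation asymptotics for occupancy problems. \emph{Ann. Probab.}, 32, 2004.
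\bibitem{FG} A.~Frieze and G.~Grimmett. The shortest-path problem for graphs with random arc-lengths. \emph{Discrete Appl. Math.}, 10:57--77, 1985.
\bibitem{Go} I.~J.~Good. An asymptotic formula for the differences of the powers at zero. \emph{Ann. Math. Statist.}, 32:249--256, 1961.
\bibitem{KM} S.~Karlin and J.~McGregor. Embedding iterates of analytic functions with two fixed points into continuous groups. \emph{Trans. Amer. Math. Soc.}, 132:137--145, 1968.
\bibitem{Mi} J.~Milnor. \emph{Dynamics in One Complex Variable}. Princeton University Press, third edition, 2006.
\bibitem{PR} K.~Panagiotou and S.~Reisser. Asymptotics for pull on the complete graph. arXiv:2110.09044, 2021.
\bibitem{Pe} V.~V.~Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{Pi} B.~Pittel. On spreading a rumor. \emph{SIAM J. Appl. Math.}, 47:213--223, 1987.
\bibitem{VM} V.~A.~Vatutin and V.~G.~Mikhailov. Limit theorems for the number of empty cells in the equiprobable scheme of group disposal of particles. \emph{Teor. Veroyatnost. i Primenen.}, 27(4):684--692, 1982.
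\end{thebibliography}
\end{document}
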